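\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\BB{\mathbf{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ex}{Ex}

\begin{document}

\title[Truncated spaces via limiting interpolation]{Truncated function spaces via limiting interpolation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dom\'inguez and Tikhonov which identifies truncated Besov and Triebel--Lizorkin spaces with limiting interpolation spaces between classical ones. A single argument, without retracts or reiteration, covers both scales, both endpoints and all $p>0$. The same estimates apply to traces, real interpolation and duality.
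\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Besov and Triebel--Lizorkin spaces $A^s_{p,q}(\R^d)$, $A\in\{B,F\}$, measure the smoothness of a distribution by the size of its dyadic pieces. Their theory is presented in the monographs \cite{BL, Nikolskii, Triebel}. Several useful spaces of logarithmic smoothness lie outside these scales, among them Besov spaces of smoothness zero defined by differences and logarithmic Lipschitz spaces; see \cite{DTmem}.

Dom\'inguez and Tikhonov \cite{DT} brought these examples into one family. They group the dyadic pieces into the blocks
$$
I_j=\{2^j-1,\dots,2^{j+1}-2\},\qquad j\ge 0,
$$
and attach to $X=A^s_{p,q}(\R^d)$ the \emph{truncated space} $T^b_rX$ with quasi-norm
\begin{equation}\label{IntroT}
\|f\|_{T^b_rX}=\bigg(\sum_{j=0}^\infty 2^{jbr}\|f\|_{X,I_j}^r\bigg)^{1/r}.
\end{equation}
Here $\|f\|_{X,I}$ is the quasi-norm of $X$ computed only from the pieces indexed by $I$. The central theorem of their paper \cite[Theorems 4.2 and 4.8]{DT} states that, for any $Y=\widetilde A^{s_0}_{p,q_0}(\R^d)$ with $\widetilde A\in\{B,F\}$,
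\begin{equation}\label{IntroMain}
T^b_rX=\begin{cases}(X,Y)_{(0,b-1/r),r}& \text{if } s_0>s \text{ and } b>0,\\[1mm]
(Y,X)_{(1,b-1/r),r}& \text{if } s_0<s \text{ and } b<0.\end{cases}
\end{equation}
Their results on approximation, differences, wavelets, duality, traces and critical embeddings rest on this formula. Our purpose is to prove it in a simpler way. We comment on four points.

\smallskip
1. {\it The known proof.} The only proof of \eqref{IntroMain} that we are aware of is the original one. It has forerunners for Besov spaces of smoothness zero \cite{CDT} and for Lipschitz spaces \cite{DHT}. It begins with the diagonal case $\widetilde A=A$, $q_0=q$. There the couple is a retract of a couple of spaces $\ell^s_q(L_p)$, $\ell^s_q(h_p)$ or $L_p(\ell^s_q)$, whose $K$-functional is computed up to constants. The two scales and the two signs of $b$ are handled separately. The general case then needs reiteration formulae for the limiting methods, the classical interpolation theorem for $A^s_{p,q}$, and embeddings between $B$- and $F$-spaces. For $A=F$ the theorem is stated with $p>1$, and an extension by wavelets is indicated in \cite[Remark 4.15]{DT}.

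\smallskip
2. {\it The new proof.} A sharp formula for the $K$-functional is more than \eqref{IntroMain} requires. The limiting methods only see the sequence $K(\lambda^{2^j},f)$, and the base $\lambda$ can be changed freely on either side of $1$. So the upper and the lower estimate may use different bases. Such estimates come from summing a geometric progression, which gives
$$
\alpha^{2^j}\|f\|_{Y,I_j}\lesssim\|f\|_{X,I_j}\lesssim\beta^{2^j}\|f\|_{Y,I_j}
$$
with $\alpha$ and $\beta$ depending only on $s_0-s$. Each of the two inequalities yields one embedding in \eqref{IntroMain}. The choice of $A,\widetilde A,q,q_0$ plays no role, and no theorem of interpolation theory is used. The only result quoted is Young's convolution inequality, in its band-limited form when $p<1$. The proof consists of Lemmas \ref{LemBlock}, \ref{LemDisc} and \ref{LemHardy} and the argument in Section \ref{SecMain}.

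\smallskip
3. {\it Earlier ideas.} Estimating a $K$-functional through Jackson and Bernstein inequalities is classical; see \cite{PS} and \cite[Chapter 7]{DL}. The sequence $2^{2^j}$ is a standard tool for limiting approximation spaces \cite{CR, FG, CD}, and it appears in \cite[Section 5]{DT} in results deduced from \eqref{IntroMain}. Astashkin, Lykov and Milman \cite[Section 5]{ALM} showed that stability under $t\mapsto t^2$ is the property behind limiting reiteration. Our contribution is to use this stability at the start, together with the block inequality above, so that the diagonal case and the retracts are never needed.

\smallskip
4. {\it Applications.} Section \ref{SecAppl} is not needed for \eqref{IntroMain}. There the same lemmas give direct proofs of three more results of \cite{DT}: the trace and extension theorem at the critical smoothness $1/p$, stability under real interpolation, and duality. The last two are obtained without restrictions on the sign of $b$.

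\medskip
\emph{Notation.} The constants hidden in $\lesssim$ and $\asymp$ may depend on the fixed parameters, but not on functions, running indices or index sets. Equality of spaces includes equivalence of quasi-norms. Sums and integrals become suprema when the exponent is $\infty$. We put $\|(a_j)\|_{\ell^b_r}=(\sum_{j\ge0}2^{jbr}|a_j|^r)^{1/r}$, and $\ell^b_r(X)$ is the $X$-valued version of this space. We write $\|\cdot\|_p$ for the $L_p$ quasi-norm and usually omit $\R^d$. Statements of \cite{DT} are numbered as in the arXiv version.

\section{A reminder on classical function spaces}

Fix an even function $\phi\in C^\infty(\R^d)$ with $\phi=1$ on $\{|\xi|\le1\}$ and $\supp\phi\subset\{|\xi|<2\}$. For $f\in\mathcal S'$ and $n,\nu\in\N_0$ let
$$
S_nf=(\phi(2^{-n}\cdot)\widehat f\,)^\vee,\qquad D_\nu=S_\nu-S_{\nu-1},
$$
where $S_n=0$ for $n<0$. Since $S_mS_n=S_m$ for $m<n$,
\begin{equation}\label{Supp}
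D_\nu S_n=D_\nu\quad\text{if }\nu<n,\qquad D_\nu S_n=0\quad\text{if }\nu>n+1.
\end{equation}
For the two remaining indices, and $0<p\le\infty$, we have
\begin{equation}\label{Young}
\|D_\nu S_nf\|_p\lesssim\|D_\nu f\|_p,\qquad \nu\in\{n,n+1\}.
\end{equation}
Indeed, after a dilation this is the inequality $\|\phi^\vee*u\|_p\lesssim\|u\|_p$ for $u\in\mathcal S'$ with $\supp\widehat u\subset\{|\xi|\le4\}$. It is Young's inequality if $p\ge1$, and the convolution inequality for band-limited functions \cite[Sections 1.5.1--1.5.3]{Triebel} if $p<1$.

Let $s\in\R$ and $p,q\in(0,\infty]$, with $p<\infty$ whenever an $F$-space is involved. For $I\subset\N_0$ and $f\in\mathcal S'$ define, with values in $[0,\infty]$,
\begin{align*}
\|f\|_{B^s_{p,q},I}&=\bigg(\sum_{\nu\in I}2^{\nu sq}\|D_\nu f\|_p^q\bigg)^{1/q},\\
\|f\|_{F^s_{p,q},I}&=\bigg\|\bigg(\sum_{\nu\in I}2^{\nu sq}|D_\nu f|^q\bigg)^{1/q}\bigg\|_p.
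\end{align*}
The choice $I=\N_0$ gives the quasi-norms of the \emph{Besov space} $B^s_{p,q}$ and the \emph{Triebel--Lizorkin space} $F^s_{p,q}$.

Let $X$ be either space and let $0<\rho\le\min\{1,p,q\}$. The $\rho$-th powers of the quasi-norms of $\ell_q(L_p)$ and $L_p(\ell_q)$ are countably subadditive. Hence $\|f\|^\rho_{X,I}$ is subadditive in $f$, and
\begin{equation}\label{Subadd}
\|f\|_{X,I}^\rho\le\sum_k\|f\|_{X,E_k}^\rho\quad\text{if } I\subset\bigcup_kE_k,\qquad\quad \|f\|_{X,\{\nu\}}=2^{\nu s}\|D_\nu f\|_p .
\end{equation}
These properties are common to both scales, so we shall not have to distinguish between them.

\section{Truncated spaces: definition and block estimates}

\begin{defn}[{\cite[Definition 3.1]{DT}}]
Let $X=A^s_{p,q}$ with $A\in\{B,F\}$, and let $b\in\R$ and $0<r\le\infty$. The space $T^b_rX$ consists of those $f\in\mathcal S'$ for which \eqref{IntroT} is finite.
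\end{defn}

The next lemma compares two classical quasi-norms on one block and shows that the cut-offs $S_n$ are bounded on every block.

\begin{lem}\label{LemBlock}
Let $X=A^s_{p,q}$ and $Y=\widetilde A^{s+\delta}_{p,q_0}$, where $A,\widetilde A\in\{B,F\}$ and $\delta\ne0$. Put
$$
\alpha=\min\{2^{-\delta},4^{-\delta}\},\qquad\beta=\max\{2^{-\delta},4^{-\delta}\}.
$$
Then, for all $f\in\mathcal S'$, $j,n\in\N_0$ and $I\subset\N_0$,
\begin{gather}
\alpha^{2^j}\|f\|_{Y,I_j}\lesssim\|f\|_{X,I_j}\lesssim\beta^{2^j}\|f\|_{Y,I_j},\label{Compare}\\
\|S_nf\|_{X,I}+\|f-S_nf\|_{X,I}\lesssim\|f\|_{X,I}.\label{Cut}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{Subadd},
\begin{equation}\label{Geom}
\|f\|_{X,I}^\rho\le\sum_{\nu\in I}2^{-\nu\delta\rho}\|f\|^\rho_{Y,\{\nu\}}\le\|f\|^\rho_{Y,I}\sum_{\nu\in I}2^{-\nu\delta\rho}.
\end{equation}
For $I=I_j$ the geometric sum is comparable to its largest term, hence to $(\beta^{2^j})^\rho$. This is the second inequality in \eqref{Compare}. Exchanging $X$ and $Y$ replaces $\beta$ by $1/\alpha$ and gives the first.

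Next, \eqref{Supp}--\eqref{Subadd} yield
$$
\|S_nf\|_{X,I}^\rho\le\|f\|^\rho_{X,I\cap[0,n)}+\sum_{\nu\in I\cap\{n,n+1\}}\big(2^{\nu s}\|D_\nu S_nf\|_p\big)^\rho\lesssim\|f\|^\rho_{X,I},
$$
and \eqref{Cut} follows by subadditivity.
\end{proof}

\section{Characterization by limiting interpolation}

\subsection{The limiting methods and their discretization}
For a couple $(A_0,A_1)$ of quasi-Banach spaces, $f\in A_0+A_1$ and $t>0$, let
$$
K(t,f;A_0,A_1)=\inf_{f=g+h}\big(\|g\|_{A_0}+t\|h\|_{A_1}\big).
$$
Given $\theta\in\{0,1\}$, $\eta\in\R$ and $0<r\le\infty$, the space $(A_0,A_1)_{(\theta,\eta),r}$ consists of all $f\in A_0+A_1$ with finite quasi-norm
$$
\bigg(\int_0^1\big[t^{-\theta}(1-\log t)^\eta K(t,f;A_0,A_1)\big]^r\frac{dt}{t}\bigg)^{1/r}.
$$
For the couples in \eqref{IntroMain} one has $A_1\hookrightarrow A_0$, by \eqref{Geom} with $I=\N_0$, so this agrees with the definition in \cite{DT}.

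Both endpoints admit the same discrete description, with a base that we are free to choose.

\begin{lem}\label{LemDisc}
Let $(X,Y)$ be a quasi-Banach couple and $0<r\le\infty$. Put $Z=(X,Y)_{(0,b-1/r),r}$ if $b>0$, and $Z=(Y,X)_{(1,b-1/r),r}$ if $b<0$. Then, for every fixed $\lambda>0$ with $b\log\lambda<0$,
$$
\|f\|_Z\asymp\big\|\big(K(\lambda^{2^j},f;X,Y)\big)_{j}\big\|_{\ell^b_r},\qquad f\in X+Y.
$$
The term $j=0$ may be omitted.
\end{lem}

\begin{proof}
The function $K(t)=K(t,f;X,Y)$ is non-decreasing and $K(2t)\le2K(t)$. In particular $K(\lambda t)\asymp K(t)$. Also, $t^{-1}K(t,f;Y,X)=K(1/t)$. Substitute $t=\lambda^{u-1}$ if $b>0$ and $t=\lambda^{1-u}$ if $b<0$. In both cases $u\geq 1$ and $1-\log t\asymp u$, so
$$
\|f\|_Z\asymp\bigg(\int_1^\infty\big[u^bK(\lambda^u)\big]^r\frac{du}{u}\bigg)^{1/r}.
$$
For $2^j\le u\le2^{j+1}$, the value $K(\lambda^u)$ lies between the terms $k_j$ and $k_{j+1}$ of the monotone sequence $k_j=K(\lambda^{2^j})$. Therefore
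$$
\|(k_j)_{j\ge1}\|_{\ell^b_r}\lesssim\|f\|_Z\lesssim\|(k_j)_{j\ge0}\|_{\ell^b_r}.
$$
The two ends are comparable because $k_0\asymp k_1$.
\end{proof}

\subsection{The spaces $T^b_rA^s_{p,q}$ via interpolation}\label{SecMain}
We can now prove \eqref{IntroMain}.

\begin{thm}[Dom\'inguez--Tikhonov]\label{ThmMain}
Let $A,\widetilde A\in\{B,F\}$, $s,s_0\in\R$ and $p,q,q_0,r\in(0,\infty]$, with $p<\infty$ if $A=F$ or $\widetilde A=F$.
\begin{enumerate}[\upshape(i)]
\item For $s_0>s$ and $b>0$,
$$
T^b_rA^s_{p,q}(\R^d)=\big(A^s_{p,q}(\R^d),\widetilde A^{s_0}_{p,q_0}(\R^d)\big)_{(0,b-1/r),r}.
$$
\item For $s_0<s$ and $b<0$,
$$
T^b_rA^s_{p,q}(\R^d)=\big(\widetilde A^{s_0}_{p,q_0}(\R^d),A^s_{p,q}(\R^d)\big)_{(1,b-1/r),r}.
$$
\end{enumerate}
\end{thm}

\begin{rem}
The case $A=B$ is \cite[Theorem 4.2]{DT}, and the case $A=F$, $1<p<\infty$, is \cite[Theorem 4.8]{DT}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
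Let $X,Y,\alpha,\beta$ be as in Lemma \ref{LemBlock} with $\delta=s_0-s$, and let $Z$ be as in Lemma \ref{LemDisc}. We must show that $T^b_rX=Z$. Since $b\delta>0$, both $\lambda=\alpha$ and $\lambda=\beta$ satisfy $b\log\lambda<0$. Write
$$
a_j=\|f\|_{X,I_j},\qquad K(t)=K(t,f;X,Y),\qquad\rho=\min\{1,p,q,q_0\}.
$$

\emph{The embedding $Z\hookrightarrow T^b_rX$.} If $f=g+h$ with $g\in X$ and $h\in Y$, then \eqref{Compare} gives
$$
a_j\lesssim\|g\|_{X,I_j}+\|h\|_{X,I_j}\lesssim\|g\|_X+\beta^{2^j}\|h\|_Y .
$$
Thus $a_j\lesssim K(\beta^{2^j})$, and Lemma \ref{LemDisc} with $\lambda=\beta$ yields $\|f\|_{T^b_rX}\lesssim\|f\|_Z$.

\emph{The embedding $T^b_rX\hookrightarrow Z$.} Let $f\in T^b_rX$. Fix $j\ge1$, and put $n=2^j-1$ and $w_l=\alpha^{2^j-2^l}$. Split $f=g+h$, where
$$
(g,h)=\begin{cases}(f-S_nf,\ S_nf)&\text{if } b>0 \quad(\text{so } \alpha<1),\\ (S_nf,\ f-S_nf)&\text{if } b<0\quad(\text{so } \alpha>1).\end{cases}
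$$
Both $n$ and $n+1$ belong to $I_j$. By \eqref{Supp}, the dyadic pieces of $S_nf$ vanish on the blocks $I_l$ with $l>j$, and those of $f-S_nf$ vanish on the blocks with $l<j$. Hence, for either sign of $b$, only blocks with $w_l\ge1$ contribute to $g$, and only blocks with $w_l\le1$ contribute to $h$. By Lemma \ref{LemBlock},
$$
\|g\|_{X,I_l}\lesssim a_l,\qquad\alpha^{2^j}\|h\|_{Y,I_l}\lesssim w_l\|h\|_{X,I_l}\lesssim w_la_l .
$$
Summing over the blocks with \eqref{Subadd}, we obtain
\begin{equation}\label{Upper}
\|g\|_X+\alpha^{2^j}\|h\|_Y\lesssim c_j:=\bigg(\sum_{l=0}^\infty\big[\min\{1,\alpha^{2^j-2^l}\}\,a_l\big]^\rho\bigg)^{1/\rho}.
\end{equation}
The Hardy-type inequality of Lemma \ref{LemHardy} gives $\|(c_j)\|_{\ell^b_r}\lesssim\|(a_j)\|_{\ell^b_r}<\infty$. In particular $f\in X+Y$, and $K(\alpha^{2^j})\lesssim c_j$ for $j\ge1$. Lemma \ref{LemDisc} with $\lambda=\alpha$ now yields $\|f\|_Z\lesssim\|f\|_{T^b_rX}$.
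\end{proof}

\begin{rem}
The proof applies unchanged to the sequence spaces $X=\ell^s_q$ and $Y=\ell^{s_0}_{q_0}$, with $S_n$ the projection onto the coordinates $\nu\le n$. Apply the result to $(D_\nu f(x))_\nu$ and take the $L_p$ quasi-norm in $x$. This gives the description of the inner truncated Triebel--Lizorkin spaces in \cite[Theorem 4.20]{DT}.
\end{rem}

\begin{rem}
For $b=0$ and $s_0>s$ the blocks are replaced by the tails $a_j^*=\|f\|_{X,\{\nu\ge2^j-1\}}$, and
$$
\|f\|_{(X,Y)_{(0,-1/r),r}}\asymp\|(a_j^*)\|_{\ell_r};
$$
cf. \cite[Remarks 4.5 and 4.11]{DT}. Indeed, the proof of Lemma \ref{LemDisc} is valid for $\theta=b=0$ and $\lambda<1$. Using \eqref{Geom} on a tail, we get $a_j^*\lesssim K(\beta^{2^j})$. In the splitting above, $\|g\|_X\lesssim a_j^*$ by \eqref{Cut}, and $w_l\le\alpha^{j-l}$ for $l\le j$. So $K(\alpha^{2^j})^\rho\lesssim\sum_{l\le j}(\alpha^{j-l}a_l^*)^\rho$, and convolution with a decaying geometric sequence is bounded on $\ell_{r/\rho}$.
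\end{rem}

\section{Further applications of the method}\label{SecAppl}

\subsection{Traces at the critical smoothness}
Let $d\ge2$ and $1\le p\le\infty$. For $g\in L_p(\R^{d-1})$ put $\omega(g,t)_p=\sup_{|h|\le t}\|g(\cdot+h)-g\|_p$. The Besov space $\BB^{0,\eta}_{p,r}(\R^{d-1})$ of smoothness zero has the quasi-norm
$$
\|g\|_p+\bigg(\int_0^1\big[(1-\log t)^\eta\,\omega(g,t)_p\big]^r\frac{dt}t\bigg)^{1/r}.
$$
We use the inequalities of Nikolskii and Bernstein \cite[Chapter 3]{Nikolskii}: if $u\in L_p(\R^d)$ and $\supp\widehat u\subset\{|\xi|\le M\}$, then
\begin{equation}\label{NB}
\|u(\cdot,0)\|_{L_p(\R^{d-1})}\lesssim M^{1/p}\|u\|_p,\qquad\|\nabla u\|_p\lesssim M\|u\|_p .
\end{equation}
By the first of them, the usual trace $\Tr f=\sum_\nu(D_\nu f)(\cdot,0)$ is bounded from $X=B^{1/p}_{p,1}(\R^d)$ to $L_p(\R^{d-1})$. For $b>0$ we have $T^b_rX\hookrightarrow X$, because $\ell^b_r\hookrightarrow\ell_1$.

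\begin{thm}[{\cite[Theorem 17.1]{DT}}]\label{ThmTrace}
Let $1\le p\le\infty$, $0<r\le\infty$ and $b>0$. Then
$$
\Tr:T^b_rB^{1/p}_{p,1}(\R^d)\longrightarrow\BB^{0,b-1/r}_{p,r}(\R^{d-1})
$$
is bounded and has a bounded linear right inverse.
\end{thm}

\begin{rem}
The extension operator below is that of \cite{DT}, except that the spectrum of the profile $\psi$ avoids the origin, as in the classical construction \cite[Section 2.7.2]{Triebel}. The series is then lacunary. No representation theorem is needed to estimate it, even for $p=\infty$, where the smoothness is zero.
\end{rem}

\begin{proof}[Proof of Theorem \ref{ThmTrace}]
Denote the target space by $\BB$ and let $\Omega(t,g)=t\|g\|_p+\omega(g,t)_p$. This function of $t$ is non-decreasing and $\Omega(2t,g)\le2\Omega(t,g)$. So the proof of Lemma \ref{LemDisc} gives, for each fixed $\lambda\in(0,1)$,
\begin{equation}\label{DiscB}
\|g\|_{\BB}\asymp\big\|\big(\Omega(\lambda^{2^j},g)\big)_j\big\|_{\ell^b_r}.
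\end{equation}

\emph{The trace.} By \eqref{NB}, for $0<t\le1$,
$$
\Omega\big(t,(D_\nu f)(\cdot,0)\big)\lesssim\min\{1,t2^\nu\}\,2^{\nu/p}\|D_\nu f\|_p .
$$
Since $2^\nu\le4^{2^l}$ for $\nu\in I_l$, summation over $\nu$ gives
$$
\Omega(4^{-2^j},\Tr f)\lesssim\sum_{l=0}^\infty\min\{1,4^{2^l-2^j}\}\|f\|_{X,I_l}.
$$
Lemma \ref{LemHardy} and \eqref{DiscB} with $\lambda=1/4$ show that $\|\Tr f\|_{\BB}\lesssim\|f\|_{T^b_rX}$.

\emph{The extension.} Let $g\in\BB$, and let $S_n'$ be the cut-offs on $\R^{d-1}$. Their kernels are dilates of a Schwartz function of integral one, so $\|g-S_n'g\|_p\lesssim\omega(g,2^{-n})_p$. Put
$$
g_0=S_1'g,\qquad g_l=S'_{2^l}g-S'_{2^{l-1}}g\quad(l\ge1).
$$
Then $\|g_l\|_p\lesssim\Omega(2^{-2^{l-1}},g)$ for all $l\ge0$. By \eqref{DiscB} with $\lambda=2^{-1/2}$, we have $g=\sum_lg_l$ in $L_p$ and $\|(\|g_l\|_p)\|_{\ell^b_r}\lesssim\|g\|_{\BB}$.

Choose $\psi\in\mathcal S(\R)$ with $\psi(0)=1$ and $\supp\widehat\psi\subset[1,2]$. With $\mu_l=2^{2^l}$, define
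$$
\Ex g=\sum_{l=0}^\infty u_l,\qquad u_l(x',x_d)=g_l(x')\psi(\mu_lx_d).
$$
The spectrum of $u_l$ lies in $\{\mu_l\le|\xi|\le3\mu_l\}$. Hence $D_\nu u_l=0$ unless $2^l\le\nu\le2^l+2$, and these three indices belong to $I_l\cup I_{l+1}\cup I_{l+2}$. Consequently $\|u_l\|_X\lesssim\mu_l^{1/p}\|u_l\|_p\asymp\|g_l\|_p$, the series converges in $X$, and
$$
\|\Ex g\|_{X,I_j}\lesssim\sum_{l\ge0,\ j-2\le l\le j}\|g_l\|_p .
$$
Thus $\|\Ex g\|_{T^b_rX}\lesssim\|g\|_{\BB}$. Finally, $\Tr\Ex g=\sum_lu_l(\cdot,0)=g$.
\end{proof}

\subsection{Real interpolation and duality}
Part (i) of the next result is proved in \cite[Theorems 4.7 and 4.14]{DT} for $b_0b_1>0$ (and $p>1$ if $A=F$). Part (ii) is proved in \cite[Theorem 9.1]{DT} for $b\ne0$. Both are deduced there from Theorem \ref{ThmMain}. We use instead the block operators $P_j$ that appear in \cite[Proposition 3.4]{DT}. As usual $1/r+1/r'=1$ for $r\geq 1$, and $r'=\infty$ for $r<1$.

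\begin{thm}
Let $X=A^s_{p,q}(\R^d)$ with $A\in\{B,F\}$.
\begin{enumerate}[\upshape(i)]
\item Let $b_0\ne b_1$, $r_0,r_1,r\in(0,\infty]$, $0<\theta<1$ and $b=(1-\theta)b_0+\theta b_1$. Then
$$
(T^{b_0}_{r_0}X,T^{b_1}_{r_1}X)_{\theta,r}=T^b_rX .
$$
\item Let $p,q\in[1,\infty)$ if $A=B$, and $p,q\in(1,\infty)$ if $A=F$. Then, for $b\in\R$ and $0<r<\infty$,
$$
(T^b_rX)'=T^{-b}_{r'}A^{-s}_{p',q'}(\R^d).
$$
\end{enumerate}
\end{thm}

\begin{proof}
Let
$$
P_j=\sum_{\nu\in I_j}D_\nu=S_{2^{j+1}-2}-S_{2^j-2},\qquad Q_j=S_{2^{j+1}-1}-S_{2^j-3}.
$$
By \eqref{Supp}, $D_\nu Q_j=D_\nu$ for $\nu\in I_j$, so $Q_jP_j=P_j$. By \eqref{Supp} and \eqref{Cut}, the quantities $\|P_jf\|_{X,I_l}$ and $\|Q_jf\|_{X,I_l}$ vanish for $|l-j|>2$ and are $\lesssim\|f\|_{X,I_l}$ otherwise. Hence, for all $b$ and $r$, the maps $J:f\mapsto(P_jf)$ and $f\mapsto(Q_jf)$ are bounded from $T^b_rX$ to $\ell^b_r(X)$, and $R:(f_j)\mapsto\sum_jQ_jf_j$ is bounded in the opposite direction. The last series converges in $Y=A^{s-1}_{p,q}$, since \eqref{Compare} gives $\|Q_jf_j\|_Y\lesssim2^{-2^{j-2}}\|f_j\|_X$. Moreover $RJf=\sum_jP_jf=f$.

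(i): We have $(\ell^{b_0}_{r_0}(X),\ell^{b_1}_{r_1}(X))_{\theta,r}=\ell^b_r(X)$ by \cite[Theorem 5.6.1]{BL}. This holds for quasi-Banach $X$, as the $K$-functional of $(f_j)$ is comparable to that of the scalar sequence $(\|f_j\|_X)$. Interpolating $J$ and $R$ gives the two embeddings.

(ii): Here $\mathcal S$ is dense in $X$ and $X'=A^{-s}_{p',q'}$; see \cite[Sections 2.3.3 and 2.11.2]{Triebel}. Also $(\ell^b_r(X))'=\ell^{-b}_{r'}(X')$. By \eqref{Compare} with $\delta=1$, $\mathcal S\hookrightarrow T^b_rX$. This embedding is dense, because $R$ is onto and maps finitely supported $\mathcal S$-valued sequences into $\mathcal S$. If $\Lambda\in T^{-b}_{r'}(X')$ and $f\in\mathcal S$, then
$$
|\langle\Lambda,f\rangle|\le\sum_j|\langle Q_j\Lambda,P_jf\rangle|\lesssim\|\Lambda\|_{T^{-b}_{r'}(X')}\|f\|_{T^b_rX}.
$$
Conversely, let $\Lambda\in(T^b_rX)'\subset\mathcal S'$. The functional $\Lambda\circ R$ on $\ell^b_r(X)$ is represented by the sequence $(Q_j\Lambda)$, whose norm in $\ell^{-b}_{r'}(X')$ is therefore $\lesssim\|\Lambda\|_{(T^b_rX)'}$. It remains to note that $\|\Lambda\|_{X',I_j}=\|Q_j\Lambda\|_{X',I_j}\lesssim\|Q_j\Lambda\|_{X'}$.
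\end{proof}

\appendix

\section{A Hardy-type inequality}

\begin{lem}\label{LemHardy}
Let $0<r\le\infty$, $0<\rho<\infty$, $\lambda>0$ and $b\log\lambda<0$. For $a_l\ge0$ put
$$
c_j=\bigg(\sum_{l=0}^\infty\big[\min\{1,\lambda^{2^j-2^l}\}\,a_l\big]^\rho\bigg)^{1/\rho},\qquad j\ge0.
$$
Then $\|(c_j)\|_{\ell^b_r}\lesssim\|(a_j)\|_{\ell^b_r}$.
\end{lem}

\begin{proof}
Decreasing $\rho$ increases $c_j$, so we may take $\rho\le r$. We have
$$
2^{(j-l)b}\min\{1,\lambda^{2^j-2^l}\}\lesssim2^{-|b||j-l|}.
$$
This is clear if $(j-l)b\le0$. Otherwise $\lambda^{2^j-2^l}=\exp(-|\log\lambda|\,|2^j-2^l|)$, and it suffices to note that $|2^j-2^l|\ge2^{|j-l|}-1$. Thus the sequence $(2^{jb}c_j)^\rho$ is dominated by the convolution of $(2^{lb}a_l)^\rho$ with the summable sequence $(2^{-|b||m|\rho})_{m\in\Z}$. The triangle inequality in $\ell_{r/\rho}$ completes the proof.
\end{proof}

\end{document}
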